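# Wandering domains for finitely generated rational semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinkkanen and Martin conjectured in 1996 that Sullivan's no-wandering-domains theorem extends to finitely generated semigroups of rational maps. We disprove this with an explicit pair of quadratic polynomials. We then show that the counterexamples have full Hausdorff dimension in the parameter space, for any number $m\ge2$ of generators and any prescribed degrees at least two. For rational generators this remains true if we require that every Fatou component wanders and that almost every random orbit visits infinitely many components. The conjecture also fails for postcritically bounded polynomial semigroups in which every element is hyperbolic. Finally, we solve a problem of Sumi: the first interaction cohomology group of a postcritically bounded polynomial semigroup can have any finite dimension.

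## 1. Introduction

A *rational semigroup* $G$ is a semigroup, under composition, of rational maps of $\hat{\mathbb C}$. Throughout, all its elements have degree at least two. The Fatou set $F(G)$ is the largest open set on which $G$ is a normal family, and the Julia set $J(G)$ is its complement. Each $g\in G$ maps a component $U$ of $F(G)$ into a component $U_g$. Following Hinkkanen and Martin [HM], we call $U$ a *wandering domain* if $\{U_g:g\in G\}$ is infinite.

### Previous results

Sullivan [Sul] proved that a semigroup with one generator has no wandering domains. Hinkkanen and Martin [HM] extended this to nearly abelian semigroups. They constructed an *infinitely* generated polynomial semigroup with a wandering domain, and proposed the following.

**Conjecture (Hinkkanen–Martin).** *A finitely generated rational semigroup has no wandering domains.*

Sumi proved no-wandering-domain theorems for hyperbolic, sub-hyperbolic and semi-hyperbolic semigroups [S1, S2]. Wandering domains are known for non-autonomous iteration [Co] and for polynomial skew products [ABDPR], but those constructions compose infinitely many different maps of one variable. To our knowledge the conjecture has remained open, even for two quadratic polynomials.

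To study the components of $J(G)$ and $F(G)$, Sumi [S3] introduced *interaction cohomology*. Let $P(G)$ be the closure of the set of critical values of all elements of $G$. The semigroup is *hyperbolic* if $P(G)\subset F(G)$. A polynomial semigroup is *postcritically bounded* if $P(G)\setminus\{\infty\}$ is bounded. In the latter class Sumi found examples whose first interaction cohomology is zero, and examples where it is infinite-dimensional. He asked whether it can have finite positive dimension [S3, Problem 3.21].

### New results

**Theorem A.** *Let $\beta=(1+\sqrt5)/2$. The semigroup generated by*
$$h(z)=z^2-1,\qquad f(z)=-\beta+\frac{z+\beta}{2\beta}+20(z+\beta)^2$$
*has a wandering domain $U$. In fact the components $U_{f^n}$, $n\ge1$, are pairwise distinct.*

This example satisfies two algebraic relations, so one might hope that the conjecture holds outside countably many subvarieties. Our main theorem shows that it does not. It also rules out an almost sure version of the conjecture.

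Let $\mathrm{Poly}_d$ and $\mathrm{Rat}_d$ be the spaces of polynomials and rational maps of degree $d$. A subset of a manifold has *full dimension* if its Hausdorff dimension equals the real dimension of the manifold. A *random orbit* is obtained by applying generators chosen independently, with any fixed positive probabilities.

**Theorem B.** *Let $m\ge2$ and $d_1,\dots,d_m\ge2$.*

1. *The tuples in $\mathrm{Poly}_{d_1}\times\dots\times\mathrm{Poly}_{d_m}$ that generate a semigroup with a wandering domain form a set of full dimension.*
2. *The tuples in $\mathrm{Rat}_{d_1}\times\dots\times\mathrm{Rat}_{d_m}$ whose semigroup $G$ has the following property form a set of full dimension. There are distinct components $U_1,U_2,\dots$ of $F(G)$ such that, for every $z\in\hat{\mathbb C}$, the random orbit of $z$ almost surely visits each $U_n$ infinitely often. In particular, every component of $F(G)$ is a wandering domain.*

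A countable union of complex hypersurfaces does not have full dimension. Hence there are counterexamples, in all degrees, whose coefficients are algebraically independent over $\mathbb Q$.

Tame critical orbits do not rescue the conjecture either.

**Theorem C.** *There is a postcritically bounded semigroup $G$, generated by two real unicritical polynomials, with the following properties.*

1. *$J(G)$ is connected, $P(G)\cap J(G)$ consists of two points, and every element of $G$ is a hyperbolic polynomial.*
2. *$G$ has a wandering domain $U$ such that $\bigcup_{g\in G}U_g$ is bounded. The random orbit of each point of $U$ almost surely visits infinitely many components of $F(G)$.*

Our last theorem solves Sumi's problem. The definitions are recalled in Section 6.

**Theorem D.** *For every $n\ge0$ there is a hyperbolic, postcritically bounded polynomial semigroup $G=\langle h_1,\dots,h_m\rangle$ such that $J(G)$ is connected, $F(G)$ has exactly $n+3$ components, and*
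$$\dim_{\Bbbk}\check H^1\big(J(G),(h_1,\dots,h_m);\Bbbk\big)=n\qquad\text{for every field }\Bbbk .$$

### The method

We place an attracting fixed point $q$ of $f$ on the Julia set of $h$, so that the $f$-orbit of a small disc approaches $q$ through distinct Fatou components of $h$. The nontrivial dynamics of $f$ is confined to a tiny neighbourhood of $q$, and this lets us control all mixed compositions.

Theorems A and C use a resonance between an attracting and a repelling multiplier. Such a resonance was used by Peters and Vivas [PV] to construct wandering Fatou discs for skew products. For Theorem B we dispense with resonance. Instead we correct the $h$-itinerary of $q$ at a sparse sequence of scales, and use Shishikura's Julia sets of dimension close to two [Sh].

Standard facts about the iteration of one map can be found in [Be, Mi]. We write $D(a,r)$ for an open disc.

## 2. A criterion

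**Lemma 2.1.** *Let $f,h\in G$, and let $\Omega\subset F(h)$ be an open set that every generator of $G$ maps into itself. Then $\Omega\subset F(G)$.*

*Suppose that $V\subset\Omega$ is a domain whose images $f^n(V)$, $n\ge0$, lie in pairwise distinct components of $F(h)$. Then they lie in pairwise distinct components of $F(G)$. In particular, $V$ lies in a wandering domain.*

*Proof.* On $\Omega$ all elements of $G$ omit the infinite set $J(h)$, so Montel's theorem gives $\Omega\subset F(G)$. Since $F(G)\subset F(h)$, each component of $F(G)$ lies in a single component of $F(h)$. ∎

**Lemma 2.2.** *Let $B$ lie in a non-periodic component of $F(h)$. If $D_n$ are domains with $h^{k_n}(D_n)\subset B$ for pairwise distinct integers $k_n$, then the $D_n$ lie in pairwise distinct components of $F(h)$.*

*Proof.* They lie in $F(h)$ by complete invariance. If $D_n$ and $D_{n'}$ lay in one component, with $k_n<k_{n'}$, then $h^{k_{n'}-k_n}$ would fix the component containing $B$. ∎

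## 3. Proofs of Theorems A and C

### 3.1. The map $z^2-1$

Let $h(z)=z^2-1$ and $\lambda=1/(2\beta)=0.309\ldots$. The fixed point $\beta$ is repelling and $h(-\beta)=\beta$, so $\pm\beta\in J(h)$. The cycle $\{0,-1\}$ is superattracting.

The component $W$ of $F(h)$ containing $1$ is not periodic. Otherwise it would contain $0$ or $-1$. It does not contain $0$, because $h^{2n}(1)=-1$ for $n\ge1$, whereas $h^{2n}\to0$ on the component of $0$. If it contained $-1$, then $W=-W$. A path in $W$ from $1$ to $-1$, followed by its negative, would have odd winding number about $0$. This is impossible, since $W$ is simply connected and $0\notin W$.

The inverse branch $\sigma(z)=\sqrt{1+z}$ maps the right half-plane into itself, with $|\sigma'|<1/2$. It fixes $\beta$ with multiplier $\lambda$, and $\sigma^n(1)$ increases to $\beta$. Put
$$B=D(1,\tfrac1{10}),\qquad E=D(0,\tfrac14)\cup D(-1,\tfrac1{16})\cup\bigcup_{n\ge0}\sigma^n(B).$$
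We have $h(\pm B)\subset D(0,\frac14)$ and $h(D(0,\frac14))=D(-1,\frac1{16})\subset-B$. Hence $h(E)\subset E$. As $E$ is open and bounded, $E\subset F(h)$. In particular $B\subset W$. Since $\sigma^n(B)\subset D(\sigma^n(1),\frac1{10})$, we have
$$|z+\beta|>\tfrac12\quad\text{and}\quad\Big|\frac{\beta-z}{2\beta}\Big|<\tfrac9{10}\qquad(z\in E).\tag{1}$$

By Koenigs' theorem, the maps $\kappa_n=\lambda^{-n}(\beta-\sigma^n)$ converge locally uniformly on the half-plane to a univalent map $\kappa$ with $\kappa(\beta)=0$. Thus $t=\kappa(1)>0$. Let $B_0=\overline D(1,\frac1{20})$. By Rouché's theorem there are $\eta\in(0,1)$ and $n_0\ge1$ such that $\kappa_n(B_0)\supset D(t,\eta t)$ for $n\ge n_0$. Equivalently,
$$D_n:=D(-\beta+t\lambda^n,\ \eta t\lambda^n)\subset-\sigma^n(B_0)\qquad(n\ge n_0).$$
Consequently
$$h(D_n)\subset\sigma^{n-1}(B_0)\subset E,\qquad h^n(D_n)\subset B.\tag{2}$$
By Lemma 2.2, the discs $D_n$ lie in pairwise distinct components of $F(h)$.

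### 3.2. Proof of Theorem A

The map $f$ fixes $-\beta$ with multiplier $\lambda$. So $\lambda^{-j}(f^j+\beta)$ converges uniformly near $-\beta$ to a map $\chi$ with $\chi(-\beta)=0$ and $\chi'(-\beta)=1$.

Choose a large $n\ge n_0$ and a small disc $V'$ near $-\beta$ with $\chi(V')\subset D(t\lambda^n,\eta t\lambda^n/2)$. Then there is $j_0$ such that $f^j(V')\subset D_{n+j}$ for all $j\ge j_0$. Put $V=f^{j_0}(V')$.

Let $T=\{|z|>3\}$. Then $h(T)\subset T\subset F(h)$. For $z\in E\cup T$ we have $|z+\beta|>1/2$, so
$$|f(z)|>\tfrac12(10-\lambda)-\beta>3.$$
Thus $f(E\cup T)\subset T$. Together with (2), this shows that the open set
$$\Omega=T\cup E\cup\bigcup_{j\ge0}f^j(V)\subset F(h)$$
is mapped into itself by both $f$ and $h$. Lemma 2.1 proves the theorem. ∎

### 3.3. Proof of Theorem C

Put $\delta=\eta/10$. Choose $k$ such that $\Lambda=\lambda^k$ satisfies $e^{4\Lambda}-1<\delta$. For $n\ge n_0$, let $N$ be an integer nearest to $2\beta\Lambda/(t\lambda^n)$, and put $\varepsilon=2\beta\Lambda/N$. Fix $n$ so large that
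$$N\ge2,\qquad (9/10)^N<\delta/2,\qquad |\varepsilon/(t\lambda^n)-1|<\delta .$$
Let $G=\langle h,f\rangle$, where now
$$f(z)=-\beta+\varepsilon\Big(1-\Big(\frac{\beta-z}{2\beta}\Big)^N\Big).$$
The only finite critical value of $f$ is $v=f(\beta)=-\beta+\varepsilon$. Put $V=D(v,\delta\varepsilon)$ and $V_0=\overline D(v,\delta\varepsilon/2)$. By (1), $f(E)\subset V_0$.

**The wandering domain.** In the coordinate $z=-\beta+\varepsilon\zeta$, the map $f$ becomes $\Phi(\zeta)=1-(1-\Lambda\zeta/N)^N$. For $|\zeta|\le2$,
$$|\Phi(\zeta)-\Lambda\zeta|\le e^{\Lambda|\zeta|}-1-\Lambda|\zeta|\le\Lambda^2|\zeta|^2 .$$
In particular $|\Phi(\zeta)|\le|\zeta|/2$. Therefore
$$\Phi^j(\zeta)=\Lambda^j\zeta\prod_{i=0}^{j-1}(1+\theta_i),\qquad|\theta_i|\le2^{1-i}\Lambda,$$
and the product is within $\delta$ of $1$. For $z\in V$, the number $(f^j(z)+\beta)/(t\lambda^{n+kj})$ is thus a product of three factors, each within $\delta$ of $1$. Since $(1+\delta)^3-1<\eta$, we get
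$$f^j(V)\subset D_{n+kj}\qquad(j\ge0).$$

Hence the bounded open set $\Omega=E\cup\bigcup_{j\ge0}f^j(V)\subset F(h)$ is mapped into itself by $G$. By Lemma 2.1, the component $U\supset V$ of $F(G)$ wanders. Every $U_g$ meets $\Omega$, so it lies in the filled Julia set of $h$.

Moreover $f^{j+1}(h(\Omega))\subset f^j(V)$ for every $j$. Almost every sequence of generators contains every finite word. Along such a sequence, $U$ is therefore mapped at some time into the component containing $f^j(V)$, for each $j$. This proves assertion 2.

**The postcritical set.** The set
$$K=\{\pm\beta\}\cup\overline D(0,\tfrac15)\cup\overline D(-1,\tfrac1{20})\cup\bigcup_{j\ge0}\sigma^j(B_0)\cup\bigcup_{j\ge0}f^j(V_0)$$
is compact and is mapped into itself by $f$ and $h$. It contains the critical values $-1$ and $v$, so $P(G)\subset K\cup\{\infty\}$. Thus $G$ is postcritically bounded.

We have $K\setminus\{\pm\beta\}\subset\Omega\subset F(G)$ and $\infty\in F(G)$. Also $f^j(v)\to-\beta$ and $h(-\beta)=\beta$. Therefore $P(G)\cap J(G)=\{\pm\beta\}$.

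**Hyperbolicity of the elements.** Suppose $g\in G$ is not hyperbolic. Then the closure of its postcritical set meets $J(g)$. The intersection is a forward $g$-invariant subset of $\{\pm\beta\}$, so it contains a periodic point of $g$. But
$$f(-\beta)=-\beta,\qquad h(\pm\beta)=\beta,\qquad f(\beta)\in\Omega,$$
and the invariant set $\Omega$ misses $\pm\beta$. So $g$ is an iterate of $f$ or of $h$. Both maps are hyperbolic, since their critical orbits converge to attracting cycles. This is a contradiction.

**Connectedness.** By [S3, Theorem 3.17], a postcritically bounded semigroup $\langle f,h\rangle$ has connected Julia set if $f^{-1}(J(G))\cap h^{-1}(J(G))\ne\emptyset$. Here the intersection contains $-\beta$. ∎

## 4. Placing a sequence of discs in the Fatou set

For a disc $\Delta=D(z_0,r)$, write $a\Delta=D(z_0,ar)$.

**Definition.** Let $0<s<2$. A rational map $h$ is *$s$-good* if there are a disc $\Delta=D(z_0,r)$, an integer $\ell\ge1$, and distinct univalent branches $\varphi_1,\dots,\varphi_M$ of $h^{-\ell}$ on $2\Delta$, with $M\ge2$ and $\overline{\varphi_i(2\Delta)}\subset\Delta$, such that:

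- **(a)** $\sum_i\min_{\overline\Delta}|\varphi_i'|^s>1$;
- **(b)** the multipliers $\lambda_1,\lambda_2$ of the fixed points $p_1,p_2$ of $\varphi_1,\varphi_2$ generate a dense subgroup of $\mathbb C^*$;
- **(c)** $h$ has an attracting cycle of period at least three.

Note that distinct branches of $h^{-\ell}$ on $2\Delta$ have disjoint images.

**Lemma 4.1.** *For $0<s<2$ and $d\ge2$, the $s$-good maps contain a set of positive Lebesgue measure, both in $\mathrm{Poly}_d$ and in $\mathrm{Rat}_d$.*

*Proof.* **A quadratic map satisfying (a) and (c).** Write $h_c(z)=z^2+c$. By Shishikura [Sh, Corollary 3 and properties (1.1), (1.3)], some point on the boundary of the Mandelbrot set has a neighbourhood on which $\dim_HJ(h_c)>s$. Parameters with periodic critical point accumulate at every point of that boundary, and only two of them have period at most two. So there is $c_0$ with critical period at least three and $\dim_HJ(h_{c_0})>s$.

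Choose $z_0\in J(h_{c_0})$ and $\Delta=D(z_0,r)$ such that $4\Delta$ misses the critical cycle. Since $h_{c_0}$ is hyperbolic, Bowen's formula [PU] gives
$$\sum_{x\in h_{c_0}^{-n}(z_0)}|(h_{c_0}^n)'(x)|^{-s}\longrightarrow\infty .$$
Fix $n_1$ with $h_{c_0}^{n_1}(\frac12\Delta)\supset J(h_{c_0})$, and put $\ell=n+n_1$. For each of the $2^n$ points $x$ in the sum, choose $x'\in\frac12\Delta$ with $h_{c_0}^{n_1}(x')=x$. Take the branch of $h_{c_0}^{-\ell}$ on $4\Delta$ that sends $z_0$ to $x'$.

For large $n$, expansion and Koebe's distortion theorem show that these branches map $3\Delta$ compactly into $\Delta$ and satisfy (a). We may also assume $2^n>\ell$. We can then number the branches so that $p_1$ and $p_2$ belong to different cycles of $h_{c_0}$.

**Perturbation.** Consider pairs $(P,Q)$ of polynomials of degree at most $d$ with $Q(0)=1$. In the polynomial case require $Q=1$. Let $\mathcal A$ be a small ball about $(h_{c_0},1)$ in this affine space.

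For $h=P/Q$ with $(P,Q)\in\mathcal A$, the branches persist on $2\Delta$ and depend holomorphically on the parameter. Conditions (a) and (c) persist too. Outside a proper algebraic subset, $\mathcal A$ is identified with an open subset of $\mathrm{Rat}_d$, respectively $\mathrm{Poly}_d$. It remains to prove (b) almost everywhere in $\mathcal A$.

Let $L_j$ be a holomorphic logarithm of $\lambda_j$ on $\mathcal A$, so that $\operatorname{Re}L_j<0$. If (b) fails, some nontrivial character $z\mapsto|z|^{i\tau}(z/|z|)^k$, with $\tau\in\mathbb R$ and $k\in\mathbb Z$, equals $1$ at $\lambda_1$ and $\lambda_2$. Eliminating $\tau$ gives
$$(k\operatorname{Im}L_1-2\pi k_1)\operatorname{Re}L_2=(k\operatorname{Im}L_2-2\pi k_2)\operatorname{Re}L_1\tag{3}$$
for some nonzero $(k,k_1,k_2)\in\mathbb Z^3$. These are countably many real-analytic equations, so it suffices to show that none holds identically.

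Suppose one does. Then $\operatorname{Re}L_2=a\operatorname{Re}L_1$ for a constant $a>0$. This is clear if $k=0$. If $k\ne0$, then (3) says that the holomorphic function $(kL_2-2\pi ik_2)/(kL_1-2\pi ik_1)$ is real, hence constant, and the same conclusion follows.

Restrict to the maps $h_c$. Let $S$ be the normalization of the irreducible affine algebraic curve containing the germ $(c,p_1(c),p_2(c))$ at $c_0$. The functions $\mu_j=(h_c^\ell)'(p_j)$ are holomorphic on $S$. By real-analytic continuation off their zeros, and by continuity at the zeros, $|\mu_2|=|\mu_1|^a$ on all of $S$.

The projection of $S$ to the $c$-plane is proper. As $c\to\infty$ all periodic points of $h_c$ tend to infinity, so $\mu_1\to\infty$. Thus $\mu_1:S\to\mathbb C$ is proper and has a zero. There $\mu_2=0$ as well, so $p_1$ and $p_2$ both belong to the critical cycle, say $p_2=h_c^j(p_1)$. At this parameter they are simple roots of $h_c^\ell(z)=z$. Hence the relation $p_2=h_c^j(p_1)$ holds nearby, and therefore on all of $S$. This contradicts the choice of $p_1,p_2$ at $c_0$. ∎

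The next proposition is the main step. No relation is assumed between the sequence $(v_n)$ and the multipliers of $h$.

**Proposition 4.2.** *Let $h$ be $s$-good and let $0<s'<s$. There are a nonempty open set $E\subset F(h)$ with $h(E)\subset E$, a disc $Y=D(y,3\rho)$ disjoint from $E\cup h(Y)$, and numbers $\eta,\theta\in(0,1)$ with the following property.*

*For every sequence $(v_n)_{n\ge1}$ in $\mathbb C^*$ satisfying*
$$|v_1|\le\theta,\qquad|v_{n+1}|\le\theta|v_n|,\tag{4}$$
*there is a set $Q\subset D(y,\rho)$ with $\dim_HQ\ge s'$ such that, for each $q\in Q$, the discs $D(q+v_n,\eta|v_n|)$ lie in pairwise distinct components of $F(h)$ and are mapped by $h$ into $E$.*

*Proof.* For a word $u=u_1\cdots u_k$ in the letters $1,\dots,M$, put $\varphi_u=\varphi_{u_1}\circ\dots\circ\varphi_{u_k}$. The empty word gives the identity. Let $X\subset J(h)$ be the Cantor limit set of the $\varphi_i$, and let $X'=\bigcup_{0\le j<\ell}h^j(X)$.

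**Step 1: the sets $E$ and $Y$.** The basin of the cycle in (c) has a non-periodic component. Otherwise an iterate of $h$ would have at least three completely invariant Fatou components, which is impossible [Be, Theorem 5.6.1]. Iterated preimages of this component are non-periodic and accumulate at $p_1\in J(h)$. So we can choose a disc $B$, with centre $b$, whose closure lies in $\Delta$ and in a non-periodic component of the basin. Put
$$E=\bigcup_u\bigcup_{j\ge0}h^j(\varphi_u(B)).$$

This is an open, forward invariant subset of $F(h)$. It is the union of $\bigcup_{j\ge0}h^j(B)$ and the sets $h^j(\varphi_u(B))$ with $0\le j<\ell$. Each of these sets is relatively compact in $F(h)$, and all but finitely many lie in any given neighbourhood of $X'$. Hence $\overline E\cap J(h)\subset X'$.

The set $X'$ is a finite union of Cantor sets, because $h^j$ is injective on each $\varphi_i(X)$ for $j\le\ell$. So $X'$ is perfect and totally disconnected. Since $J(h)$ separates the sphere, $X'\ne J(h)$. Backward orbits of points of $J(h)$ are dense in $J(h)$, so $h^{-1}(X')\setminus X'$ is nonempty. It is infinite, because $h^{-1}(X')$ is perfect.

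Choose a finite non-critical point $y\in h^{-1}(X')\setminus X'$. Then $y\notin\overline E$ and $h(y)\ne y$. Choose $\rho$ so that $Y=D(y,3\rho)$ is disjoint from $E\cup h(Y)$.

Write $h(y)=h^j(x)$ with $x\in X$ and $0\le j<\ell$. Let $\iota$ be the local inverse of $h$ taking $h(y)$ to $y$. For a sufficiently long initial segment $u_*$ of the address of $x$, the map
$$g=\iota\circ h^j\circ\varphi_{u_*}$$
is defined on $2\Delta$ and takes values in $D(y,\rho)$. It is a univalent branch of $h^{-k_0}$ for some $k_0$. Put $\psi_u=g\circ\varphi_u$. Then
$$h(\psi_u(B))\subset E,\qquad h^{k_0+\ell|u|}(\psi_u(B))=B.\tag{5}$$

Let $r_u=|\psi_u'(z_0)|$ and $\alpha=\min_i\min_{\overline\Delta}|\varphi_i'|\in(0,1)$. We have $r_u\to0$ uniformly as $|u|\to\infty$. By Koebe's theorem and Schwarz's lemma there is $C\ge1$ such that, for all words $u,w$ and all $z,z'\in\overline\Delta$,
$$C^{-1}r_u|z-z'|\le|\psi_u(z)-\psi_u(z')|\le Cr_u|z-z'|,\qquad C^{-1}\alpha^{|w|}r_u\le r_{uw}\le Cr_u.\tag{6}$$

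**Step 2: one disc can be placed using boundedly many letters.** We claim that there are $\eta\in(0,\frac14)$, $R>1$ and $L\in\mathbb N$ with the following property, where $R'=CR/\alpha$.

> $(*)$ If $R|v|\le r_u\le R'|v|$, there are words $w,w'$ with $|ww'|\le L$ such that $D(q+v,\eta|v|)\subset\psi_{uw}(B)$ for every $q\in\psi_{uww'}(\overline\Delta)$.

Put $e_u=\psi_u(b)-\psi_u(p_1)$. By (6), $|e_u|$ is comparable to $r_u$. Using also Koebe's one-quarter theorem, choose $\eta\in(0,\frac14)$ and then $k$ such that, for all $u$,
$$\psi_u(B)\supset D(\psi_u(b),4\eta|e_u|),\qquad\operatorname{diam}\psi_{u1^k}(\overline\Delta)\le\tfrac12\eta|e_u|.$$
Here $1^k$ denotes the letter $1$ repeated $k$ times.

It suffices to find $w$ of bounded length with
$$|e_{uw}-v|\le\eta|v|.\tag{7}$$
Indeed, take $w'=1^k$. The set $\psi_{uww'}(\overline\Delta)$ contains $\psi_{uw}(p_1)$. So each of its points $q$ satisfies $|q+v-\psi_{uw}(b)|\le2\eta|v|$. Since $4|e_{uw}|\ge3|v|$, property $(*)$ follows.

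For $i=1,2$, let $\kappa_i=\lim_n\lambda_i^{-n}(\varphi_i^n-p_i)$ be the Koenigs map, which is univalent on $2\Delta$. Koebe's distortion theorem gives, as $a,c\to\infty$ and uniformly in $u$,
$$\begin{aligned}e_{u2^c1^a}&=(\psi_u\circ\varphi_2^c)'(p_1)\,(\varphi_1^a(b)-p_1)\,(1+o(1))\\&=\kappa\,\psi_u'(p_2)\,\lambda_1^a\lambda_2^c\,(1+o(1)),\end{aligned}$$
where $\kappa=\kappa_1(b)\kappa_2'(p_1)\ne0$. Fix $A$ such that the last factor is within $\eta/3$ of $1$ whenever $a,c\ge A$.

By (b), $\lambda_2$ generates a dense subgroup of the compact group $\mathbb C^*/\lambda_1^{\mathbb Z}$. Hence its powers with exponent at least $A$ are dense there. By compactness there is $A'$ such that every $\xi\in\mathbb C^*$ satisfies
$$|\lambda_1^a\lambda_2^c/\xi-1|<\eta/3\qquad\text{for some integers }a\text{ and }c\in[A,A'].$$
Apply this to $\xi=v/(\kappa\psi_u'(p_2))$, whose modulus is comparable to $|v|/r_u$. If $R$ is large enough, the inequality $|v|/r_u\le1/R$ forces $a\ge A$. The inequality $|v|/r_u\ge1/R'$ bounds $a$ from above. Thus $w=2^c1^a$ has bounded length and satisfies (7). This proves $(*)$.

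**Step 3: placing all the discs.** By (a), there is a positive probability vector $(\pi_i)$ with $\pi_i\le\min_{\overline\Delta}|\varphi_i'|^s$. Put $\pi_*=\min_i\pi_i$. Choose $\theta\in(0,1)$ so small that
$$R'\theta<r_\emptyset,\qquad R'\theta<C^{-1}\alpha^LR,\qquad\theta^{s-s'}\le\pi_*^L.\tag{8}$$

Given $(v_n)$ satisfying (4), build a random infinite word $\omega$ in stages, starting from the empty word. At stage $n$:

- append independent letters with law $(\pi_i)$ until the current word $u$ first satisfies $r_u\le R'|v_n|$;
- then append the word $ww'$ given by $(*)$ for $v=v_n$, making one fixed choice for each pair $(u,n)$.

We check inductively that $(*)$ applies. At the start of stage $n$, the current word $u$ has $r_u>R'|v_n|$. For $n=1$ this follows from (8). For $n>1$ it follows from $r_u\ge C^{-1}\alpha^LR|v_{n-1}|$, (4) and (8). One letter multiplies $r_u$ by at least $\alpha/C$. So at the stopping time we have $r_u\ge R|v_n|$, as required.

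Let $q(\omega)$ be the point of $\bigcap_j\psi_{\omega_1\cdots\omega_j}(\overline\Delta)$. Let $Q$ be the compact set of possible values of $q(\omega)$, and let $\nu$ be its law. For $q\in Q$, the $n$-th disc lies in a set $\psi_{u^{(n)}}(B)$, and the lengths $|u^{(n)}|$ are strictly increasing. By (5) and Lemma 2.2, the discs have the asserted properties.

**Step 4: dimension.** Let $u$ be a possible initial segment of $\omega$. The word $u$ determines which of its letters were random and which were forced. Suppose that it contains forced letters from $n$ stages. Then at most $Ln$ of its letters are forced, so
$$\mathbb P(\omega\text{ begins with }u)\le\pi_*^{-Ln}\prod_i\pi_{u_i}\le C_1\theta^{-n(s-s')}r_u^s .$$
If $n\ge1$, then (6) gives $r_u\le CR'|v_n|\le CR'\theta^n$. If $n=0$, we use that $r_u$ is bounded. In both cases
$$\nu(\psi_u(X))\le C_2r_u^{s'}.$$

In particular $\nu$ has no atoms. Let $Z\subset g(X)$ be a Borel set with at least two points, and let $u$ be the longest word with $Z\subset\psi_u(X)$. The compact sets $\varphi_i(X)$ are disjoint, so (6) gives $r_u\le C_3\operatorname{diam}Z$. Hence $\nu(Z)\le C_4(\operatorname{diam}Z)^{s'}$. The mass distribution principle yields $\dim_HQ\ge s'$. ∎

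## 5. Proof of Theorem B

We treat the polynomial and rational cases together. Fix $0<s'<s<2$ and an $s$-good map $h$ of degree $d_1$, which will be the first generator. Take $E,Y,y,\rho,\eta,\theta$ from Proposition 4.2.

In the polynomial case, choose an open neighbourhood $T\subset F(h)$ of $\infty$, disjoint from $Y$, with $h(T)\subset T$. Replace $E$ by $E\cup T$. In both cases put $O=\hat{\mathbb C}\setminus\overline D(0,\rho)$.

### 5.1. The second generator

Let $d=d_2$, and let $\mathcal M$ be the smooth hypersurface $\{\Phi:\Phi(0)=0\}$ in $\mathrm{Poly}_d$, respectively $\mathrm{Rat}_d$.

**Lemma 5.1.** *There is a nonempty open set $\mathcal U\subset\mathcal M$ with the following property. Each $\Phi\in\mathcal U$ has $|\Phi'(0)|<1$, and there is a disc $W$ with centre $v_1$ such that:*

1. *the sequence $v_n=\Phi^{n-1}(v_1)$ lies in $\mathbb C^*$ and satisfies (4);*
2. *$\Phi^{n-1}(W)\subset D(v_n,\eta|v_n|)\subset D(0,\rho)$ for all $n\ge1$;*
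3. *in the rational case $\Phi(O)\subset W$, and in the polynomial case $q+\Phi(O)\subset T$ for all $q\in Y$.*

*Proof.* Start with $\Phi_0(z)=\gamma(1-(1+z)^{-d})$ in the rational case, and with $\Phi_0(z)=\gamma((1+z)^d-1)$ in the polynomial case. Choose $r_1>0$ small, and then $\gamma\in(0,r_1/2)$ small, so that $0<|\Phi_0(z)/z|<\theta$ on $\overline D(0,r_1)$.

For $\Phi\in\mathcal M$ near $\Phi_0$, write $\Phi(z)=zA(z)$. On that disc $0<|A|<\theta$, and $A'/A$ is uniformly bounded. With $z_j=\Phi^j(z)$, we have
$$\frac{z(\Phi^n)'(z)}{\Phi^n(z)}=\prod_{j=0}^{n-1}\Big(1+z_j\frac{A'(z_j)}{A(z_j)}\Big),\qquad|z_j|\le\theta^jr_1 .$$
This expression is bounded uniformly in $n$, $\Phi$ and $0<|z|<r_1$.

Put $a=\Phi(\infty)$ in the rational case and $a=\gamma$ in the polynomial case. In both cases $a$ is close to $\gamma$. Integrating the bound along segments from $a$, we find $\delta>0$, independent of $\Phi$, such that
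$$\Phi^n(D(a,\delta|a|))\subset D(\Phi^n(a),\eta|\Phi^n(a)|)\qquad(n\ge0).$$

Now replace each $\Phi$ in a small neighbourhood of $\Phi_0$ by $\varepsilon\Phi(z/\varepsilon)$, for one fixed small $\varepsilon>0$. Put $v_1=\varepsilon a$ and $W=D(v_1,\delta|v_1|)$. Assertions 1 and 2 hold when $\varepsilon$ is small.

So does assertion 3. In the rational case, $\Phi(z/\varepsilon)\to a$ uniformly in $z\in O$ and $\Phi$ as $\varepsilon\to0$. In the polynomial case, $|\varepsilon\Phi(z/\varepsilon)|\ge\mathrm{const}\cdot\varepsilon^{1-d}\rho^d\to\infty$ uniformly on $O$. ∎

Given $\Phi\in\mathcal U$, let $Q=Q(h,\Phi)$ be the set that Proposition 4.2 assigns to $(v_n)$. For $q\in Q$ define
$$f(z)=q+\Phi(z-q),\qquad V=q+W,\qquad\Omega=E\cup\bigcup_{n\ge0}f^n(V).$$
We have $f^{n-1}(V)\subset D(q+v_n,\eta|v_n|)$. So these domains lie in pairwise distinct components of $F(h)$, and $h(\Omega)\subset E$.

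Since $\overline D(q,\rho)\subset D(y,2\rho)$, we have $E\subset q+O$. Thus $f(E)\subset V$ in the rational case, and $f(E)\subset T\subset E$ in the polynomial case. Hence $f(\Omega)\subset\Omega$.

### 5.2. The other generators

The set $\Omega$ misses the annulus $\{2\rho<|z-y|<3\rho\}$. Fix an open disc $Z$ in this annulus, with centre $z_1$. For $i\ge3$, let $\mathcal V_i$ be the set of maps in $\mathrm{Poly}_{d_i}$, respectively $\mathrm{Rat}_{d_i}$, that send $\hat{\mathbb C}\setminus Z$ into $E$.

This set is open. It contains $K(z-z_1)^{d_i}$ for large $K$, postcomposed in the rational case with a Möbius map sending $\infty$ into $E$.

For any $f_i\in\mathcal V_i$, all generators of $G=\langle h,f,f_3,\dots,f_m\rangle$ map $\Omega$ into itself. By Lemma 2.1, the components $U_n\supset f^{n-1}(V)$ of $F(G)$ are pairwise distinct, and $U_1$ wanders.

### 5.3. Random orbits in the rational case

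If $z\notin\overline D(q,\rho)$, then $f(z)\in V$. If $z\in\overline D(q,\rho)$, then $h(z)\notin Y$, so $f(h(z))\in V$. Thus, for every $z\in\hat{\mathbb C}$ and every $n\ge1$, one of the maps $f^n$ and $f^n\circ h$ sends $z$ into $U_n$. In particular, every component of $F(G)$ wanders.

Let $p>0$ be the least probability assigned to a generator. Conditionally on any past, the random orbit enters $U_n$ during the next $n+1$ steps with probability at least $p^{n+1}$. So almost surely it enters every $U_n$ infinitely often.

### 5.4. Dimension in parameter space

Let $D$ be the complex dimension of the parameter space in Theorem B. The tuples $\mathbf b=(h,\Phi,f_3,\dots,f_m)$ with $\Phi\in\mathcal M$ form a complex manifold of dimension $D-1$. Let $\mathcal S$ be the set of those $\mathbf b$ for which $h$ is $s$-good and $(\Phi,f_3,\dots,f_m)$ lies in the open set $\mathcal U\times\prod_{i\ge3}\mathcal V_i$ associated with $h$.

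The set $\mathcal S$ has positive outer measure. To see this, fix a countable base of nonempty open sets in the space of tuples $(\Phi,f_3,\dots,f_m)$. By Lemma 4.1, one member of the base is contained in $\mathcal U\times\prod\mathcal V_i$ for a set of $h$ of positive outer measure.

Let
$$\mathcal W=\{(\mathbf b,q):\mathbf b\in\mathcal S,\ q\in Q(h,\Phi)\}.$$
Eilenberg's inequality [Ma, Theorem 7.7] states that, for an arbitrary set $A\subset\mathbb R^k\times\mathbb R^2$ with fibres $A_x$,
$$\int^*\mathcal H^t(A_x)\,dx\le\mathrm{const}\cdot\mathcal H^{k+t}(A).$$
Apply it in charts with $t<s'$. Every fibre of $\mathcal W$ over $\mathcal S$ has infinite $\mathcal H^t$-measure. Hence $\dim_H\mathcal W\ge2(D-1)+s'$.

The map $(\Phi,q)\mapsto q+\Phi(\,\cdot-q)$ is a local biholomorphism wherever $\Phi'(0)\ne1$. Its local inverse is obtained by following the simple fixed point $q$. So the tuples $(h,f,f_3,\dots,f_m)$ constructed above form a set of dimension at least $2D-2+s'$. Letting $s'$ and $s$ tend to $2$ proves Theorem B. ∎

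## 6. Interaction cohomology: proof of Theorem D

Let $G=\langle h_1,\dots,h_m\rangle$ and $J=J(G)$. For a word $w$ of length $k$, put $h_w=h_{w_k}\circ\dots\circ h_{w_1}$. The sets $h_w^{-1}(J)$ with $|w|=k$ cover $J$. Let $N_k$ be the nerve of this cover. The interaction cohomology of $\mathfrak L=(J,(h_1,\dots,h_m))$ is
$$\check H^*(\mathfrak L;\Bbbk)=\varinjlim_k H^*(N_k;\Bbbk).$$
Thickening the covers slightly defines a natural homomorphism $\Psi$ from it to the Čech cohomology $\check H^*(J;\Bbbk)$. We use the following result of Sumi [S3, Lemmas 4.8(5) and 4.20].

> If $G$ is a postcritically bounded polynomial semigroup and $J$ is connected, then $g^{-1}(J)$ is connected for every $g\in G$, and $\Psi$ is injective in degree one.

### 6.1. The prescribed Julia set

Let $\omega=e^{2\pi i/(n+1)}$ and $B_j=D(-\omega^j,3)$ for $0\le j\le n$. Then $D(0,2)\subset B_j\subset D(0,4)$, and $\partial B_j$ touches the circle $|z|=2$ exactly at $2\omega^j$. Define closed rings and their union by
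$$A_*=\{1\le|z|\le2\},\qquad A_j=\overline D(0,5)\setminus B_j,\qquad L=A_*\cup A_0\cup\dots\cup A_n.$$
The set $L$ is connected. It lies in $A=\{1\le|z|\le5\}$, and it contains $\{1\le|z|\le2\}$ and $\{4\le|z|\le5\}$. Its complement consists of $D(0,1)$, the exterior of $\overline D(0,5)$, and
$$H=\bigcap_jB_j\setminus\overline D(0,2).$$
In polar coordinates $H=\{2<r<\varrho(\vartheta)\}$, where $\varrho\ge2$ is continuous and equals $2$ at exactly $n+1$ angles. So $H$ has $n+1$ components $H_0,\dots,H_n$.

### 6.2. The generators

Let $A'$ be one of the rings $A_*,A_0,\dots,A_n$. Linear interpolation of the centres and radii of its boundary circles foliates $A'$ by nested circles. To each such circle $\Gamma=\{|z-a|=r\}$ assign the polynomial
$$g_\Gamma(z)=c\Big(\frac{z-a}{r}\Big)^N,$$
where $c=1$ for the inner boundary, $c=5$ for the outer boundary, and $c=3/2$ otherwise. Then
$$g_\Gamma^{-1}(A)=\{c^{-1/N}\le|z-a|/r\le(5/c)^{1/N}\}.$$
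For sufficiently large $N=N(\Gamma)$, the following hold:

- $g_\Gamma^{-1}(A)\subset A'$, and $|g_\Gamma'|\ge2$ on $g_\Gamma^{-1}(A)$;
- $g_\Gamma^{-1}(L)$ contains a neighbourhood of $\Gamma$ relative to $A'$;
- $g_\Gamma(\overline D(0,1))\subset D(0,1)$, unless $\Gamma$ is the unit circle, in which case $g_\Gamma(z)=z^N$.

By compactness, finitely many of these maps, $h_1,\dots,h_m$, satisfy $L=\bigcup_ih_i^{-1}(L)$. We include among them $h_1(z)=z^N$ and $h_2(z)=5(z/5)^{N'}$, which come from the two boundary circles of $A$. Let $G=\langle h_1,\dots,h_m\rangle$.

The complement of $L$ is forward invariant, so $J(G)\subset L$ by Montel's theorem. Conversely, each point of $L$ has an infinite forward orbit in $L$, along which the derivatives grow at least like $2^k$. So $J(G)=L$, and $F(G)$ has $n+3$ components.

Some disc $\overline D(0,t)$ with $t<1$ is mapped into itself by all the generators, and their only finite critical value is $0$. Hence $G$ is postcritically bounded and hyperbolic.

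### 6.3. The cohomology

Choose $a_j\in H_j$. By Alexander duality, $\check H^1(L;\Bbbk)$ has the basis $[z],[z-a_0],\dots,[z-a_n]$, where $[u]$ denotes the class of a map $u:L\to\mathbb C^*$. Since $\Psi$ is injective, it suffices to prove
$$\operatorname{im}\Psi=\Big\{\sum_{j=0}^nc_j[z-a_j]:\ \sum_{j=0}^nc_j=0\Big\}.\tag{9}$$

A class coming from $N_k$ restricts to zero on each member of the corresponding cover. The unit circle lies in $h_1^{-k}(L)$, and the circle $|z|=5$ lies in $h_2^{-k}(L)$. On these circles, the class $c[z]+\sum c_j[z-a_j]$ restricts to $c$ and $c+\sum c_j$ times a generator, respectively. This gives the inclusion $\subset$ in (9).

For the converse, fix $j\ge1$ and put $u(z)=(z-a_j)/(z-a_0)$. Each connected set $L_i=h_i^{-1}(L)$ lies in one of our rings. It therefore misses an open set $\Delta_i\supset H$ from the list
$$\hat{\mathbb C}\setminus\overline D(0,2),\quad B_0,\ \dots,\ B_n.$$
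Any two sets in this list have connected intersection. So, for any $i,i'$, some arc joins $a_0$ to $a_j$ in the complement of $L_i\cup L_{i'}$. Consequently $u$ has a continuous logarithm on $L_i\cup L_{i'}$.

Choose a continuous logarithm $l_i$ of $u$ on each $L_i$. Since $L_i$ and $L_{i'}$ are connected, $l_i$ and $l_{i'}$ each differ by a constant from a logarithm on their union. Hence $(l_{i'}-l_i)/2\pi\sqrt{-1}$ is a single integer on all of $L_i\cap L_{i'}$, even when this intersection is disconnected.

These integers define a simplicial $1$-cocycle on $N_1$. It is the Čech cocycle of $u$, so $\Psi$ maps its class to $[u]=[z-a_j]-[z-a_0]$. This proves (9), and with it Theorem D. ∎

## 7. Two remaining questions

We do not know whether the tuples with a wandering domain have Lebesgue measure zero.

In our examples, the orbit of the wandering domain also contains a component that some element of $G$ maps into itself. We do not know whether this holds for every Fatou component of every finitely generated rational semigroup. For one generator, that statement is exactly Sullivan's theorem.
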